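# Poincaré's resonant tori in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** *At a resonance of multiplicity $s$, Poincaré's mechanism predicts $2^s$ lower-dimensional invariant tori. We prove this count with $s$ proportional to the number $N$ of degrees of freedom, below a coupling threshold independent of $N$. The result holds, at suitable resonances, for every chain of rotators with a translation-invariant trigonometric interaction that couples different sites. The $2^s$ tori share one rotation vector, are reducible, and realize every assignment of elliptic and hyperbolic normal directions. They persist in the infinite chain. On lattices of higher dimension every assignment is again realized, and at least $2^se^{-\varepsilon N}$ tori coexist. Degenerate resonances with fractional Lindstedt series are also covered.*

## 1. Introduction

When the frequencies of an integrable system satisfy $s$ rational relations, a perturbation usually breaks the corresponding torus and leaves a few tori of dimension $N-s$. The elliptic ones are the centres of resonance locking, and the hyperbolic ones organize the instability. In an extended system a resonance is a local event that can happen anywhere. The natural multiplicity is then proportional to the volume, while the coupling stays fixed as the volume grows.

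For fixed $N$ the theory is well developed. Treshchev [Tr] constructed the hyperbolic tori, and Cong, Küpper, Li and You [CKLY] obtained $2^s$ tori when the averaged perturbation is a Morse function. Gentile and Gallavotti [GG] constructed elliptic tori by resumming Lindstedt series. Degenerate simple resonances were treated by Cheng [Ch] and by Gallavotti, Gentile and Giuliani [GGG], who found expansions in fractional powers of the coupling and asked what happens with several normal frequencies. Recently Tong, Qin and Li [TQL] obtained $s+1$ tori for arbitrary analytic perturbations and most frequencies, and $2^s$ tori under a corank condition. None of these results is uniform in $N$.

For short-range lattices, Wayne [W] found maximal tori below a threshold that decays as a power of $N$. Tori with infinitely many frequencies have been obtained under decay, growth or summability conditions on the amplitudes, masses, frequencies or interaction [FSW, Po2, CP, CGP, DFP]. Whiskered tori with infinitely many frequencies have been built from breathers placed farther and farther apart [FLS]. Periodic orbits can be continued uniformly in the volume [MA]. We know of no published construction of resonant tori with a positive density of both tangential and normal frequencies.

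There are two difficulties specific to such tori. First, the normal frequencies are not free parameters: they are small, and they are determined by the tangential ones. Second, each of the $2^s$ tori has its own normal frequencies, so a single rotation vector must satisfy exponentially many Melnikov conditions near every site.

We consider rotators on a finite set $\Lambda\subset\mathbb Z^D$ of $N$ sites:

$$H_\Lambda(I,\varphi)=\frac12\sum_{x\in\Lambda}I_x^2+\varepsilon\sum_{\operatorname{supp}k\subset\Lambda}f_k\,e^{ik\cdot\varphi},\qquad \varepsilon>0. \tag{1.1}$$

Here $k$ is a finitely supported integer vector, $f_{-k}=\overline{f_k}$ and $f_0=0$. The coefficients are translation invariant, and only finitely many are non-zero up to translation.

Fix a primitive, finitely supported integer vector $\nu$ with $0\in\operatorname{supp}\nu$. On the whole lattice there is a unique formal series $\chi=\sum_j\varepsilon^j\chi_j$, without harmonics in $\mathbb Z\nu$, whose time-one flow transforms (1.1) into $\frac12|I|^2+\sum_j\varepsilon^jZ_j(I,\nu\cdot\varphi)$. Each term of $\chi_j$ or $Z_j$ comes from a connected family of $j$ overlapping harmonics of $f$. It is rational in the actions on their supports, with denominators $k\cdot I$, $k\notin\mathbb Z\nu$. For $\omega\cdot\nu=0$ set

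$$h_m(\omega;b,\beta)=\tfrac12|\nu|^2b^2+\sum_{j\le m}\varepsilon^jZ_j(\omega+b\nu,\beta), \tag{1.2}$$

keeping only the finitely many terms that depend on $(b,\beta)$. They involve finitely many components of $\omega$, which we call the *local frequencies*.

**Definition 1** (Branches). *Let $\varepsilon=\eta^q$ with $q\ge1$ an integer, and let $U$ be a connected open set of local frequencies on which no denominator of $h_m$ vanishes. A* branch *is a critical point $z(\omega,\eta)=(b,\beta)$ of $h_m$, real analytic near $U\times\{0\}$. Let $\Theta(\omega,\eta)=\sum_j\Theta_j(\omega)\eta^j$ be the Hessian determinant of $h_m$ along it. The branch is* elliptic *where $\Theta>0$ for small $\eta>0$, and* hyperbolic *where $\Theta<0$. It is* tunable *if $\Theta_J$ is not constant for some $J$ with $2J<q(m+1)$.*

A branch is thus a truncated fractional Lindstedt series. It is tunable if its normal exponent depends on the frequencies, at an order that the truncation determines.

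**Assumption.** *The resonance $\nu$ has $p\ge1$ distinct tunable branches $z^1,\dots,z^p$, with the same $m$, $q$ and $U$.*

We place copies of the resonance on a sublattice. Let $S\subset R\mathbb Z^D$ have $s$ points, and let $\Lambda$ be the union of the cells $y+[-R/2,R/2)^D$, $y\in S$, so that $N=R^Ds$. Let $\nu_y$ be the translate of $\nu$ by $y$, and put $F=\Lambda\setminus S$.

A unimodular change of the angles in $\operatorname{supp}\nu_y$, the same for all $y$, gives slow angles $\beta_y=\nu_y\cdot\varphi$, $y\in S$, and fast angles $\alpha_x$, $x\in F$. We identify a vector $\omega\in\mathbb R^\Lambda$ such that $\omega\cdot\nu_y=0$ for all $y\in S$ with the vector $\xi\in\mathbb R^F$ of its fast frequencies. A *pattern* is a choice $\tau\in\{1,\dots,p\}^S$ of one branch at each resonance.

**Theorem 1.** *Under the assumption above there is $R_0$ with the following property. For $R\ge R_0$, and for almost every $R$-periodic sequence $\omega^0$ with $\omega^0\cdot\nu=0$ and local frequencies in $U$, there are $c,C,\varepsilon_0>0$ such that the statements below hold for all $0<\varepsilon<\varepsilon_0$ and all finite $S\subset R\mathbb Z^D$. Here $Q=\{|\xi-\xi^0|_\infty\le c\}$.*

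*(i) For every pattern $\tau$ there is a compact set $\mathcal E_\tau\subset Q$, with $|\mathcal E_\tau|\ge e^{-\varepsilon N}|Q|$, of vectors with rationally independent components. For $\xi\in\mathcal E_\tau$ the Hamiltonian $H_\Lambda$ has an analytic invariant torus of dimension $N-s$,*

$$I=\omega+\mathsf I(\psi),\qquad \alpha=\psi+\mathsf a(\psi),\qquad \beta_y=\beta_y^{\tau_y}+\mathsf b_y(\psi),\qquad \dot\psi=\xi,$$

*where $\beta_y^i$ is the angle of the branch $z^i$ at $\eta=0$ and at the frequencies around $y$. Each component $\mathsf U_x$ of $\mathsf I,\mathsf a,\mathsf b$ satisfies*

$$|\mathsf U_x|\le C\eta,\qquad |\partial\mathsf U_x/\partial\psi_{x'}|\le C\eta\,e^{-|x-x'|}. \tag{1.3}$$

*The torus is reducible, with non-zero normal exponents $\pm\hat\lambda_y$. These are imaginary or real according as the branch $\tau_y$ is elliptic or hyperbolic. Tori with different patterns are disjoint.*

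*(ii) If $D=1$, the set $\mathcal E_\tau$ can be taken independent of $\tau$. Each of its points is then the frequency of $p^s$ tori.*

*(iii) For any $D$, some $\xi\in Q$ is the frequency of at least $p^se^{-\varepsilon N}$ tori.*

*(iv) For $S=R\mathbb Z^D$ and every pattern, the infinite lattice has a continuously embedded invariant torus of the form above, satisfying (1.3), with rationally independent frequencies. If $D=1$, one frequency sequence serves all patterns.*

No genericity of the interaction is needed for the assumption to hold.

**Theorem 2.** *If some harmonic of $f$ involves at least two sites, then there is a resonance $\nu$ that satisfies the assumption with $p=2$, one branch being elliptic and the other hyperbolic.*

*Remarks.* (1) By Theorems 1 and 2, every coupled chain (1.1) has $2^{N/R}$ resonant tori with a common rotation vector, at a coupling independent of $N$. One of them has only elliptic normal directions. For $f=\sum_x\cos(\varphi_{x+1}-\varphi_x)$ the resonances are $\omega_y=\omega_{y+2}$.

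(2) For potentials, the degenerate branches of [GGG] are automatically tunable; see Appendix A1. Hence their elliptic and hyperbolic tori also occur at positive density.

(3) The factor $e^{-\varepsilon N}$ corresponds to discarding a fraction $\varepsilon$ of the frequencies per site. We do not claim that the good set has relative measure close to one.

(4) The iteration follows Pöschel's scheme for elliptic tori [Po1]; see also [E]. We measure the perturbation by summing a small power of its coefficients, and we choose the frequencies at random, scale by scale. Terms with a small divisor are left in the perturbation, where they carry a negligible part of the norm. Fractional powers are borrowed from localization theory [AM, Im], and [DGHP] proves localization of quantum chains on an event of exponentially small probability. The Lovász local lemma was applied to Diophantine conditions in [PS].

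Section 2 introduces the norms and states a Melnikov theorem that is uniform in $N$ and simultaneous in the patterns. Sections 3 to 5 prove it, and Section 6 deduces parts (i) to (iii) of Theorem 1. Theorem 2 and part (iv) are proved in the Appendices.

## 2. Local series and a uniform Melnikov theorem

In Sections 2 to 5, $\Lambda=F\sqcup S$ is any subset of $\mathbb Z^D$ with $N$ sites. The variables are $(\alpha_x,A_x)$ for $x\in F$ and $(u_y,v_y)$ for $y\in S$, with $\{\alpha_x,A_x\}=\{u_y,v_y\}=1$. Functions also depend on a pattern $\tau\in\{1,\dots,p\}^S$, and holomorphically on a parameter $\xi$ in a product $\mathcal O\subset\mathbb C^F$ of planar domains.

**Definition 2** (Terms and norms). *A* term *is a function*

$$t=c(\xi,\tau)\,e^{ik\cdot\alpha}A^{\mathbf m}u^{\mathbf m'}v^{\mathbf m''},$$

*together with a finite connected set $X_t\subset\mathbb Z^D$ that meets $\Lambda$ and contains the sites of all variables and parameters on which $t$ depends. Its degree, size and weight are*

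$$\deg t=2|\mathbf m|+|\mathbf m'|+|\mathbf m''|,\qquad \ell(t)=|k|_1+\deg t+|X_t|,\qquad |t|=e^{\sigma\ell(t)}\sup_{\mathcal O,\tau}|c|.$$

*With $\kappa=1/250$ we set*

$$[P]_{\sigma,\mathcal O}=\inf\ \sup_{x\in\mathbb Z^D}\sum_{t:\,x\in X_t}|t|^\kappa,\qquad \|P\|_{\sigma,\mathcal O}=[P]_{\sigma,\mathcal O}^{1/\kappa}, \tag{2.1}$$

*where the infimum runs over the representations of $P$ as a countable sum of terms. A* family *is a collection of functions, each attached to a site. Its norm is also given by (2.1), with the sum running over all components, and with each $X_t$ required to contain the site of its component.*

Vector fields and displacements are families. The bracket $[\,\cdot\,]$ is countably subadditive. Since $\kappa<1$, each component of a family $g$ is bounded by $\|g\|_{\sigma,\mathcal O}$ on

$$\mathcal D_\sigma=\{|\operatorname{Im}\alpha_x|<\sigma,\ |A_x|<e^{2\sigma},\ |u_y|,|v_y|<e^\sigma\}.$$

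**Lemma 1.** *Let $0<\Delta\le1$ and let $\mathcal O'$ contain the $r$-neighbourhood of $\mathcal O$. Write $[\,\cdot\,]$ for $[\,\cdot\,]_{\sigma,\mathcal O}$ and $[\,\cdot\,]'$ for $[\,\cdot\,]_{\sigma+\Delta,\mathcal O'}$. Vector fields $V$ and displacements $g$ may have $\xi$-components, which are divided by $r$ when norms are computed. Let $P$ be a function or a family.*

*(i) If $[g]\le\zeta\le\kappa\Delta/8$, then $[P\circ(\mathrm{id}+g)]\le\big(1+\zeta/(\kappa\Delta)\big)[P]'$.*

*(ii) The derivative along $V$ satisfies $[VP]\le[V]\,[P]'/(\kappa\Delta)$. The Hamiltonian vector field of a function $P$ has bracket at most $[P]_{\sigma+\Delta,\mathcal O}/(\kappa\Delta)$.*

*(iii) If $[V]'\le\kappa\Delta/16$, the flow $\phi^\vartheta$ of $V$ exists on $\mathcal D_\sigma\times\mathcal O$ for $0\le\vartheta\le1$, and $[\phi^\vartheta-\mathrm{id}]\le2[V]'$. Moreover $\big[\int_0^1a(\vartheta)P\circ\phi^\vartheta\,d\vartheta\big]\le2[P]'$ whenever $|a|\le1$.*

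*Proof.* (i) Give a term $t$ of $P$ one *slot* for each factor $e^{\pm i\alpha_x}$, $A_x$, $u_y$ or $v_y$, and one for each parameter $\xi_x$ with $x\in X_t$. There are at most $\ell=\ell(t)$ slots. In the Taylor expansion of $t\circ(\mathrm{id}+g)$, each slot receives a power of the corresponding component of $g$. The numerical coefficients have modulus at most one; for the parameters this is Cauchy's estimate.

Now expand the components of $g$ into terms. The union of the supports in each product is connected, and weights are submultiplicative. Hence the products that come from $t$ contribute at most $|t|^\kappa(1-\zeta)^{-\ell}$ to the sum of the $\kappa$-th powers.

Fix $x$. Since $(1-\zeta)^{-\ell}\le e^{\kappa\Delta\ell/4}$, the products with $x\in X_t$ contribute at most $[P]'$. Any other product through $x$ contains a term of $g$ through $x$. Choose that term first. Then $X_t$ must contain the site of its component, and there are at most $\ell$ slots in which to put it. These products contribute at most

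$$\zeta\,[P]'\,\sup_\ell\ \ell\,(1-\zeta)^{-\ell-1}e^{-\kappa\Delta\ell}\le\frac{\zeta}{\kappa\Delta}[P]'.$$

(ii) Repeat the count with exactly one slot filled once. Each of the two cases gives a factor $\sup_\ell\ell e^{-\kappa\Delta\ell}\le1/(e\kappa\Delta)$. For the second claim, a term of $P$ produces at most $\ell$ terms of the vector field, none of larger weight.

(iii) Let coefficients depend on $\vartheta\in[0,1]$, and include the supremum over $\vartheta$ in the weight. Integration in $\vartheta$ does not increase weights. By (i), the Picard iterates $g^{(0)}=0$, $g^{(j+1)}=\int_0^\vartheta V\circ(\mathrm{id}+g^{(j)})$ all satisfy $[g^{(j)}]\le2[V]'$. Their terms are labelled by rooted trees of height at most $j$, so each iterate contains the terms of the previous one. The sum over all trees obeys the same bound, converges absolutely and solves the integral equation. The last claim follows from (i). ∎

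For each $y$ and each value of $\tau_y$, the pair $(u_y,v_y)$ is declared *hyperbolic* or *elliptic*. Its real points are $u_y,v_y\in\mathbb R$ in the first case and $\bar u_y=iv_y$ in the second. A function is *real* if it takes real values at real points for real $\xi$. We consider real Hamiltonians

$$H=\mathcal N+P,\qquad \mathcal N=\xi\cdot A+\sum_{y\in S}\lambda_y(\xi,\tau)\,u_yv_y, \tag{2.2}$$

with $\lambda_y$ real in the hyperbolic case and imaginary in the elliptic case. For a term $t$ put $l=\mathbf m'-\mathbf m''$. Then

$$\{t,\mathcal N\}=d_{k,l}\,t,\qquad d_{k,l}=ik\cdot\xi+l\cdot\lambda(\xi,\tau).$$

**Theorem 3.** *Suppose that $D=1$ or $p=1$, and let $\sigma_*>2500\log p$. There is an integer $M_0\ge1$, depending only on $D$, $p$ and $\sigma_*$, with the following property. Let $0<\gamma\le1/2$, let $Q\subset\mathbb R^F$ be a closed cube of side at least $\gamma$, and let $\mathcal O$ be its complex $\gamma$-neighbourhood. Assume:*

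*(a) $\|\lambda\|_{2\sigma_*,\mathcal O}\le1$;*

*(b) for every $\tau$ and every $(k,l)\ne0$ with $|l|_1\le2$ there is $x\in F$ such that the real part, or the imaginary part, of $\partial_{\xi_x}d_{k,l}$ has modulus at least $\gamma$ on all of $Q$;*

*(c) $\|P\|_{2\sigma_*,\mathcal O}\le\gamma^{M_0}$.*

*Then there is a compact set $\mathcal E\subset Q$, with $|\mathcal E|\ge e^{-\gamma N}|Q|$, such that for all $\xi\in\mathcal E$ and all $\tau$ there are a real $\hat\xi$ and a real analytic canonical map $\Psi$ on $\mathcal D_{\sigma_*}$ with*

$$H(\Psi;\hat\xi,\tau)=\mathrm{const}+\xi\cdot A+\sum_y\hat\lambda_yu_yv_y+(\text{terms of degree}\ge3). \tag{2.3}$$

*All components of $\hat\xi-\xi$, $\hat\lambda-\lambda(\xi,\tau)$ and $\Psi-\mathrm{id}$ are smaller than $\gamma$. On the real torus $A=u=v=0$,*

$$|\partial_{\alpha_{x'}}(\Psi-\mathrm{id})_x|\le\gamma\,e^{-\sigma_*|x-x'|/2}. \tag{2.4}$$

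*Finally, $|k\cdot\xi|\ge c_k>0$ for $k\ne0$, where $c_k$ does not depend on $\Lambda$.*

## 3. Multiscale analysis and choice of the frequencies

Choose $r_0\in[\gamma^{M_0/10},2\gamma^{M_0/10}]$ so that $Q$ splits into cubes of side $r_0$. Set $\sigma_0=2\sigma_*$ and

$$r_{n+1}=\frac{r_n}{\lceil r_n^{-0.02}\rceil},\qquad \delta_n=r_n^{1.01},\qquad \Delta_n=\frac{\min\{1,\sigma_*\}}{8(n+1)^2},\qquad \sigma_{n+1}=\sigma_n-4\Delta_n>\sigma_*.$$

On scale $n$ we write $X\lesssim Y$ if $X\le(\gamma^{-1}\log r_n^{-1})^CY$, where $C$ depends only on $D$, $p$ and $\sigma_*$. For instance $\Delta_n^{-1}\lesssim1$. Only finitely many exponents $C$ occur, so we can fix $M_0$ so large that each such factor is less than $r_n^{-10^{-6}}$ for all $n$.

**Inductive assumption.** *We have cubes $Q\supset Q_0\supset\dots\supset Q_n$, where $Q_j$ has side $r_j$. Let $\mathcal O_j$ be the polydisc of radius $2r_j$ about the centre of $Q_j$. On $\mathcal O_n$ we have a real Hamiltonian $H_n=\mathcal N_n+P_n$ of the form (2.2), with normal exponents $\lambda^{(n)}=\lambda+\mu^{(0)}+\dots+\mu^{(n-1)}$, and*

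$$\|P_n\|_{\sigma_n,\mathcal O_n}\le r_n^{10},\qquad \|\mu^{(j)}\|_{\sigma_{j+1},\mathcal O_{j+1}}\le r_j^8. \tag{3.1}$$

For $n=0$ this holds on every cube $Q_0$, by (c). In this section and the next we drop the index $n$ and write $r_+=r_{n+1}$. The divisors $d_{k,l}$ now refer to $\lambda^{(n)}$.

The polydisc of radius $r_j$ about any point of $Q_n$ lies in $\mathcal O_j$. Cauchy's estimate and (3.1) therefore show that (b) holds on $Q_n$ with $\gamma/2$ in place of $\gamma$. Let $\xi_*\in Q_n$, and let $\mathcal O_*$ be the polydisc of radius $16r_+$ about it. Schwarz's lemma, applied to each coefficient, gives

$$\|\lambda^{(n)}\|_{\sigma,\mathcal O_n}\le C,\qquad \|\lambda^{(n)}-\lambda^{(n)}(\xi_*,\cdot)\|_{\sigma,\mathcal O_*}\lesssim r_+. \tag{3.2}$$

Fix a representation of $P$ with $\sum_{X_t\ni x}|t|^\kappa\le Cr^{10\kappa}$ for all $x$. Let $Y_t\subset S$ be the set of sites whose normal variables occur in $t$. The conjugate of a term of degree at most two, with respect to the real structure, is a sum of at most four terms with the same $X_t$, $Y_t$ and degree, and with $k$ replaced by $-k$. Replacing each such term by its real part only changes the constant $C$. After this is done, every part of $P$ selected below is real.

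Put $K=\Delta^{-1}\log r^{-1}$ and $L=\lceil1.1\,\sigma_*^{-1}\log r^{-1}\rceil$, so that $K,L\lesssim1$. Let $\tilde\lambda$ be the sum of the terms of $\lambda^{(n)}$ of size at most $L$. Then $\tilde\lambda_y$ depends only on sites at distance less than $L$ from $y$, and

$$|\lambda_y^{(n)}-\tilde\lambda_y|\le Ce^{-\sigma_*L}\le Cr^{1.1}\le\delta/10. \tag{3.3}$$

**Definition 3** (Blocked terms). *A pair $(k,Y)$, with $Y\subset S$ and $|Y|\le2$, is* blocked *at $\xi_*$ if*

$$|ik\cdot\xi_*+l\cdot\tilde\lambda(\xi_*,\tau)|<2\delta$$

*for some pattern $\tau$ and some $l\in\mathbb Z^Y$ with $|l|_1\le2$ and $(k,l)\ne0$. A term is* short *if $\deg t\le2$, $\ell(t)\le K$ and $(k,l)\ne0$. A short term is* blocked *if $(k,Y_t)$ is blocked, and* free *otherwise.*

We denote the sums of the blocked and of the free terms by $P^{\rm bl}$ and $P^{\rm fr}$. We also fix, once and for all, translation-invariant numbers $\varpi_k>0$, indexed by the non-zero finitely supported integer vectors, with $\sum_{\operatorname{supp}k\ni0}\varpi_k\le1$.

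**Lemma 2.** *Split $Q_n$ into cubes of side $r_+$. For a fraction at least $\exp(-r^{0.003}N)$ of them, the following holds at the centre $\xi_*$. First, $\|P^{\rm bl}\|_{\sigma,\mathcal O_n}\le r^{11}$. Second, $(k,\emptyset)$ is not blocked if $\varpi_k\ge r^\kappa$ and $|k|_1+\operatorname{diam}\operatorname{supp}k\le K$.*

*Proof.* Choose the small cube uniformly at random, so that the coordinates of $\xi_*$ are independent. Fix $(k,l)\ne0$ and $\tau$. By (3.3), the inequality in Definition 3 implies $|d_{k,l}(\xi_*,\tau)|<3\delta$. By (b), once the other coordinates are given, this confines one coordinate of $\xi_*$ to an interval of length $12\delta/\gamma$. Its probability is therefore $\lesssim\delta/r=r^{0.01}$.

For given $(k,Y)$ there are at most 13 vectors $l$. If $p>1$ then $D=1$, and the inequality involves at most $4L$ entries of $\tau$. These take at most $p^{4L}\le p^4r^{-0.002}$ values, because $\sigma_*>2500\log p$. Hence

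$$\operatorname{Prob}\big((k,Y)\text{ is blocked}\big)\lesssim r^{0.008}. \tag{3.4}$$

For $x\in\mathbb Z^D$ define

$$\mathcal Y_x=\sum_{t\ \text{blocked},\ X_t\ni x}\big(r^{-10}|t|\big)^\kappa+\sum_{(k,\emptyset)\ \text{blocked},\ \operatorname{supp}k\ni x}\varpi_k,$$

where the second sum is restricted to $k\in\mathbb Z^F$ with $|k|_1+\operatorname{diam}\operatorname{supp}k\le K$. The weights $|t|$ are suprema over $\mathcal O_n$, so they do not depend on $\xi_*$. Thus (3.4) gives $\mathbb E\,\mathcal Y_x\lesssim r^{0.008}$. Since $\kappa=0.004$, the event $\mathcal Y_x\ge r^\kappa$ has probability $\lesssim r^{0.004}$. It depends only on the coordinates within distance $K+L$ of $x$, and it is empty unless $x$ is within distance $K$ of $\Lambda$.

We use the Lovász local lemma in the following form [AS, Chapter 5]. Suppose that $n'$ events are functions of independent variables, that each has probability at most $\pi$, and that each shares variables with at most $n''$ others. If $e\pi(n''+1)\le1$, then with probability at least $(1-e\pi)^{n'}$ none of them occurs.

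Here $n'\lesssim N$, $n''\lesssim1$ and $\pi\lesssim r^{0.004}$. So with probability at least $\exp(-r^{0.003}N)$ we have $\mathcal Y_x<r^\kappa$ for all $x$. This gives $[P^{\rm bl}]\le r^{11\kappa}$, and also the second claim. ∎

The exponent $\kappa$ was used in the last step. Retaining a fraction $r^\kappa$ of the sum in (2.1) reduces the norm by a whole factor $r$.

## 4. Elimination of the free terms

Let $Q_{n+1}$ be one of the cubes given by Lemma 2, with centre $\xi_*$. By (3.2) and (3.3), and because $r_+/\delta\le r^{0.01}$, the divisor $d_t=d_{k,l}$ of a free term satisfies

$$|d_t(\xi,\tau)|\ge\delta\qquad\text{for all }\xi\in\mathcal O_*\text{ and all }\tau. \tag{4.1}$$

Define $W=\sum_{t\ \rm free}t/d_t$, so that $\{W,\mathcal N\}=P^{\rm fr}$. The span of the monomials of degree at most two with $(k,l)\ne0$, $|k|_1\le K$ and $(k,Y)$ not blocked is invariant under conjugation, and $\{\cdot,\mathcal N\}$ is injective on it. Hence $W$ is real. The divisors depend on distant sites, so we must check that $W$ is still a local series.

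**Lemma 3.** *One has $\|W\|_{\sigma-\Delta,\mathcal O_*}\lesssim\delta^{-3}r^{10}$.*

*Proof.* Suppose first that $p=1$. Write $d_t=d^0+l\cdot\lambda'$, where $\lambda'=\lambda^{(n)}-\lambda^{(n)}(\xi_*)$. Then $d^0$ depends only on sites in $X_t$, and $|d^0|\ge\delta$ as in (4.1). By (3.2), $[\lambda'/\delta]\lesssim r^{0.01\kappa}$, so $[\lambda'/\delta]\le1/4$. Expand

$$\frac t{d_t}=\frac t{d^0}\sum_{j\ge0}\Big(-\frac{l\cdot\lambda'}{d^0}\Big)^j.$$

The count in Lemma 1(i), with a single slot, gives $[W]\le C\delta^{-\kappa}r^{10\kappa}$.

Suppose now that $D=1$. The dependence of $d_t$ on $\tau$ is not small compared with $\delta$, so we use finite differences instead. Let $X_t=[x_1,x_2]$. For $i,j\ge0$, let $d^{ij}$ be obtained from $d_t$ by setting $\xi=\xi_*$ and $\tau=1$ outside $[x_1-i,x_2+j]$. By (4.1), $|d^{ij}|\ge\delta$. Put $G_{ij}=1/d^{ij}$, and $G_{ij}=0$ if $i=-1$ or $j=-1$. With backward differences $\nabla_i$ and $\nabla_j$,

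$$\frac1{d_t}=\sum_{i,j\ge0}\nabla_i\nabla_jG_{ij}.$$

Each term of $l\cdot\lambda^{(n)}$ is supported on an interval that meets $X_t$. For $i,j\ge1$, such an interval has more than $i$ sites if it contains $x_1-i$, and more than $i+j$ sites if it also contains $x_2+j$. By (3.2),

$$|\nabla_id^{ij}|\le Ce^{-\sigma i},\qquad |\nabla_jd^{ij}|\le Ce^{-\sigma j},\qquad |\nabla_i\nabla_jd^{ij}|\le Ce^{-\sigma(i+j)}.$$

The quotient rule for differences gives $|\nabla_i\nabla_jG_{ij}|\le C\delta^{-3}e^{-\sigma(i+j)}$. The same bound holds when $i$ or $j$ is zero.

Thus $t\,\nabla_i\nabla_jG_{ij}$ is a term of size $\ell(t)+i+j$. Its weight at $\sigma-\Delta$ is at most $C\delta^{-3}e^{-\Delta(i+j)}|t|$. If its support contains $x$, then $X_t$ meets $[x-j,x+i]$. Therefore

$$[W]_{\sigma-\Delta,\mathcal O_*}\le C\delta^{-3\kappa}r^{10\kappa}\sum_{i,j\ge0}(1+i+j)\,e^{-\kappa\Delta(i+j)}\lesssim\delta^{-3\kappa}r^{10\kappa}.\qquad∎$$

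Let $\mathcal R_\rho(\alpha,A,u,v)=(\alpha,\rho^2A,\rho u,\rho v)$. The operation $H\mapsto\rho^{-2}H\circ\mathcal R_\rho$ fixes $\mathcal N$ and multiplies a term of degree $j$ by $\rho^{j-2}$. From now on we discard functions of the parameters alone.

**Lemma 4.** *There is a real vector field $V_n$, with time-one map $\phi_n$, such that the inductive assumption holds on $Q_{n+1}$ for*

$$H_{n+1}=\rho_n^{-2}H_n\circ\phi_n\circ\mathcal R_{\rho_n},\qquad \rho_n=r_n^{0.3}.$$

*Proof.* The non-constant monomials of degree at most two with $(k,l)=0$ are $A_x$ and $u_yv_y$. Hence

$$P=P^{\rm fr}+P^{\rm bl}+P^{\rm lg}+P^{\rm hi}+w\cdot A+\sum_y\mu'_yu_yv_y.$$

Here $P^{\rm hi}$ collects the terms of degree at least three, and $P^{\rm lg}$ the remaining terms with $(k,l)\ne0$ and size greater than $K$. The families $w$ and $\mu'$ depend only on the parameters and have norm $\lesssim r^{10}$. Also $\|P^{\rm lg}\|_{\sigma-\Delta}\lesssim e^{-\Delta K}r^{10}=r^{11}$.

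Define $V=\{\cdot,W\}-w\cdot\partial_\xi$. Its $\xi$-components do not depend on the phase variables, so its flow is canonical for each initial value of $\xi$. We have

$$V\mathcal N=-P^{\rm fr}-w\cdot A-\sum_y\big(w\cdot\partial_\xi\lambda_y^{(n)}\big)u_yv_y.$$

Put $\mu^{(n)}=\mu'-w\cdot\partial_\xi\lambda^{(n)}$. Taylor's formula gives

$$H\circ\phi^1=\mathcal N_{n+1}+P^{\rm hi}+P^{\rm bl}+P^{\rm lg}+\int_0^1\big((1-\vartheta)V^2\mathcal N+VP\big)\circ\phi^\vartheta\,d\vartheta. \tag{4.2}$$

In particular the tangential frequency is still exactly $\xi$, whatever the pattern.

We apply Lemma 1, dividing $\xi$-components by $r_+$. Each norm is labelled by its width and by the radius of a polydisc about $\xi_*$.

- At $(\sigma-\Delta,8r_+)$, the norms of $\mu^{(n)}$ and $V\mathcal N$ are $\lesssim r^{10}/r_+$, hence at most $r^8$.
- At $(\sigma-2\Delta,8r_+)$, Lemma 3 gives $\|V\|\lesssim\delta^{-3}r^{10}$, hence $\|V\|\le r^6$.
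- At $(\sigma-3\Delta,4r_+)$, the norms of $V^2\mathcal N$ and $VP$ are $\lesssim r^{14}$.
- At $(\sigma-4\Delta,2r_+)$, Lemma 1(iii) applies because $r^{6\kappa}\le\kappa\Delta/16$. The integral in (4.2) has norm $\lesssim r^{14}$.

The rescaling multiplies the norm of $P^{\rm hi}$ by at most $r^{0.3}$, and the other norms by at most $r^{-0.6}$. Consequently

$$\|P_{n+1}\|_{\sigma_{n+1},\mathcal O_{n+1}}\lesssim r^{10.3}+r^{10.4}.$$

Since $r_+^{10}\ge2^{-10}r^{10.2}$, the bound (3.1) is reproduced. ∎

## 5. Convergence

Start from all the cubes $Q_0$, and at each scale keep the subcubes given by Lemma 2. Let $\mathcal E$ be the intersection of the resulting compact sets. Then

$$|\mathcal E|\ge|Q|\exp\Big(-N\sum_nr_n^{0.003}\Big)\ge e^{-\gamma N}|Q|.$$

Every $\xi\in\mathcal E$ lies in a nested sequence of retained cubes, which we fix.

Put $\bar\rho_n=\rho_0\cdots\rho_{n-1}$ and $\bar\phi_n=\mathcal R_{\bar\rho_n}\circ\phi_n\circ\mathcal R_{\bar\rho_n}^{-1}$. The generator of $\bar\phi_n$ is obtained from $V_n$ by multiplying each term of $W$ by $\bar\rho_n^{\,2-\deg t}\le1$. Hence $[\bar\phi_n-\mathrm{id}]\le\zeta_n:=2r_n^{6\kappa}$. For $\Psi_n=\bar\phi_0\circ\dots\circ\bar\phi_{n-1}$, with its $\xi$-components left unscaled, Lemma 1(i) gives

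$$[\Psi_{n+1}-\mathrm{id}]_{\sigma_{n+1},\mathcal O_{n+1}}\le\Big(1+\frac{\zeta_n}{\kappa\Delta_n}\Big)[\Psi_n-\mathrm{id}]_{\sigma_n,\mathcal O_n}+\zeta_n.$$

Therefore $\|\Psi_n-\mathrm{id}\|_{\sigma_n,\mathcal O_n}\le Cr_0^6$ for all $n$.

Evaluate these maps at $(\xi,\tau)$. By Montel's theorem a subsequence converges on $\mathcal D_{\sigma_*}$ to a real canonical map $\Psi$ and a real parameter $\hat\xi$. Near $A=u=v=0$ we have, up to a constant,

$$H\circ\Psi_n=\mathcal N_n+\bar\rho_n^{\,2}P_n\circ\mathcal R_{\bar\rho_n}^{-1}.$$

The terms of degree at most two in the last summand have norm at most $r_n^{10}$, and $\lambda^{(n)}(\xi,\tau)$ converges by (3.1). This proves (2.3) and the bounds by $\gamma$.

A term of $(\Psi_n-\mathrm{id})_x$ that depends on $\alpha_{x'}$ has size $\ell>|x-x'|$. On the real torus its derivative is at most $\ell e^{-\sigma_*\ell}$ times its weight. This gives (2.4).

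Finally, fix $k\ne0$. The second claim of Lemma 2 applies to $k$ on a scale $n(k)$ that does not depend on $\Lambda$. It gives $|k\cdot\xi|\ge\delta_{n(k)}$ on $Q_{n(k)+1}$. Theorem 3 is proved. ∎

## 6. Reduction of the resonant lattice

We now prove parts (i) to (iii) of Theorem 1. For each branch take the first order at which $\Theta$ has a non-constant coefficient, and let $J$ be the largest of these orders. Since $\Theta=O(\varepsilon)$, we have $J\ge q$. If $D\ge2$ we freeze the pattern and use Theorem 3 with one label per site. Take $\sigma_*=4+2500\log p$, let $M_0$ be given by Theorem 3, and set

$$\gamma=\eta^{J+1}\le\varepsilon,\qquad \rho=\gamma^{M_0+1},\qquad M=\max\{m,\,3(J+1)(M_0+1)\}.$$

We call a function *local* if it depends on a set of sites whose diameter is bounded in terms of $f$, $\nu$ and $M$ only. We choose $R_0$ larger than ten times each of the finitely many such bounds that occur below. Constants may depend on $R$ and $\omega^0$, but never on $S$.

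*Averaging.* Let $k$ be a sum of at most $M$ overlapping harmonics of $f$. Suppose that $k\cdot\omega$ vanishes on all $R$-periodic sequences with $\omega\cdot\nu=0$. Then $k$ is proportional to $\nu$ after the sites are reduced modulo $R$. Both supports have diameter less than $R/10$, so $k$ is a multiple of a single $\nu_y$.

Up to translation by $R\mathbb Z^D$ there are finitely many such sums $k$. For almost every $\omega^0$, those that are not multiples of any $\nu_y$ therefore have $|k\cdot\omega^0|$ bounded below. We may also assume that, for each branch, the first non-zero coefficient of $\Theta$ and the gradient of its first non-constant coefficient do not vanish at $\omega^0$. We take $c$ so small that all this persists on a fixed complex neighbourhood of $Q$.

Remove from $H_\Lambda$, up to order $M$, all harmonics that are not multiples of some $\nu_y$. Let $\chi=\sum_{j\le M}\varepsilon^j\chi_j$ be the generator and $\phi_\chi^\vartheta$ its flow. Taylor's formula gives

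$$H_\Lambda\circ\phi_\chi^1=Z+\varepsilon^{M+1}\Big(E_1+\int_0^1(1-\vartheta)^ME_2\circ\phi_\chi^\vartheta\,d\vartheta\Big). \tag{6.1}$$

Each of $Z$, $E_1$, $E_2$ and $\chi/\varepsilon$ is a sum of local functions, boundedly many per site. These are holomorphic and uniformly bounded for actions near $\omega^0$ and angles in any fixed strip.

The function $Z$ does not depend on the fast angles, and none of its terms involves two resonances. Write $I=\omega'+\sum_yb_y\nu_y$ with $\omega'$ resonant. Then the part of $Z$ that depends on $(b_y,\beta_y)$ is the translate of $h_M$.

*Continuation of the branches.* Let $z$ be a branch of $h_m$, with Hessian matrix $\mathsf H$. Near $\omega^0$ its determinant is $\eta^j$ times a unit, with $j\le J$, so $\eta^j\mathsf H^{-1}$ is analytic. Put $n=q(m+1)>2J$, and write $\nabla h_M=\nabla h_m+\eta^ng$. A point $z+\eta^{n-j}z'$ is critical for $h_M$ if

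$$z'=-\eta^j\mathsf H^{-1}\big(g(z+\eta^{n-j}z')+\eta^{n-2j}O(|z'|^2)\big),$$

where the remainder is analytic. At $\eta=0$ the right side does not depend on $z'$, so the implicit function theorem gives an analytic solution. Both the branch and $\Theta$ change by $O(\eta^{J+1})$. From now on $z^i$ and $\Theta$ refer to $h_M$.

Two branches of $h_m$ cannot meet for $\omega$ near $\omega^0$ and small $\eta>0$: they are non-degenerate there, and would coincide identically. Since $|\mathsf H^{-1}|\le C\eta^{-J}$, their distance is at least $C^{-1}\eta^J$. The same then holds for the continued branches:

$$|z^i-z^{i'}|\ge C^{-1}\eta^J\qquad(i\ne i'). \tag{6.2}$$

*Frequencies.* Let $\xi'$ be the fast frequencies of $\omega'$, and put each $(b_y,\beta_y)$ on the branch $\tau_y$. This defines an invariant torus of $Z$. Its frequency is $\xi'+\eta\,w(\xi',\eta,\tau)$, where the components of $w$ are local and analytic. Iterate the map $\xi'\mapsto\xi-\eta w(\xi')$ exactly $M$ times, starting from $\xi$. We obtain local functions $\xi'(\xi,\tau)=\xi+O(\eta)$ for which the frequency is $\xi+O(\eta^{M+1})$.

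Let $(\hat A,\hat b,\hat\beta)$ be the displacements of the adapted canonical variables from this torus. The quadratic part of $Z$ at $y$ is

$$\tfrac12h_{bb}\Big(\hat b_y+\frac{h_{b\beta}}{h_{bb}}\hat\beta_y\Big)^2+\frac{\Theta}{2h_{bb}}\hat\beta_y^2,\qquad h_{bb}=|\nu|^2+O(\varepsilon).$$

A shear, a dilation and a constant linear map turn it into $\lambda_yu_yv_y$, with $\lambda_y^2=-\Theta$ and with the real structure of Section 2. The resulting symplectic matrix $\mathsf M_y(\xi,\tau)$ is local, holomorphic in $\xi$, and of norm $O(\eta^{-J/4})\le C\gamma^{-1/4}$.

*The hypotheses of Theorem 3.* The $\lambda_y$ are local and of size $O(\eta^{1/2})$ on a fixed complex neighbourhood of $Q$. For small $\eta$ this gives (a), and also (b) for $k\ne0$.

If $k=0$, choose $y$ with $l_y\ne0$. The substitution $\xi'=\xi+O(\eta)$ does not change the first non-constant coefficient of $\Theta$. Hence, for some $x$ near $y$,

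$$|\partial_{\xi_x}\lambda_y|=\frac{|\partial_{\xi_x}\Theta|}{2|\lambda_y|}\ge C^{-1}\eta^J\ge\gamma\qquad\text{on }Q.$$

No other $\lambda_{y'}$ depends on $\xi_x$, and $\lambda_y$ is either real or imaginary. This proves (b).

For (c), first use as variables $\hat A/\rho_*^2$ and $(\hat\beta,\hat b)/\rho_*$, where $\rho_*$ is a small constant. A bounded holomorphic local function depends on boundedly many variables, and its Fourier–Taylor coefficients decay geometrically. Hence a sum of such functions, boundedly many per site, has norm $O(1)$ at width $2\sigma_*+2$.

By Lemma 1, $\phi_\chi^1-\mathrm{id}$ then has norm $O(\varepsilon)$ at width $2\sigma_*$. The remainder in (6.1) and the error in the frequency have norm $O(\eta^{M+1})$. The part of $Z$ of degree at least three has norm $O(1)$.

Now substitute $\hat A=\rho^2A$ and $(\hat\beta_y,\hat b_y)=\rho\,\mathsf M_y(u_y,v_y)$, and divide the Hamiltonian by $\rho^2$. A term $t$ of degree $j$ becomes at most $2^j$ terms, each of weight at most $\rho^{-2}(C\rho\gamma^{-1/4})^j|t|$. Its support grows only by bounded neighbourhoods of its resonant sites. We obtain a Hamiltonian (2.2) with

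$$\|P\|_{2\sigma_*,\mathcal O}\le C\big(\rho\gamma^{-3/4}+\rho^{-2}\eta^{M+1}\big)\le C\gamma^{M_0+1/4}\le\gamma^{M_0}$$

for $\varepsilon<\varepsilon_0$, where $\varepsilon_0$ does not depend on $S$.

*The tori.* By (2.3), the image under $\Psi$ of $\{A=u=v=0\}$ is invariant and reducible, with frequency $\xi$. The parameter $\hat\xi$ only labels the coordinates, so this is a torus of $H_\Lambda$ itself. Since $|\lambda_y|\ge C^{-1}\eta^{J/2}>\gamma$, its normal exponents are non-zero and of the prescribed type.

The argument that gave (2.4) bounds the Jacobian entries of $\phi_\chi^1-\mathrm{id}$ by $C\varepsilon e^{-\sigma_*|x-x'|}$. Together with (2.4) and $\sigma_*\ge4$, this yields (1.3). In particular the torus is embedded.

Before $\phi_\chi^1$ is applied, a point of the torus determines $\omega'$ and the values $z^{\tau_y}$ up to errors $O(\rho\gamma^{-1/4})=O(\gamma)$. By (6.2), tori with different patterns are disjoint.

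Since $\gamma\le\varepsilon$, we have proved (i). If $D=1$, Theorem 3 treats all patterns at once, which is (ii). In any dimension, the average over $\xi\in Q$ of the number of patterns with $\xi\in\mathcal E_\tau$ is at least $p^se^{-\varepsilon N}$, which gives (iii). ∎

## 7. Conclusions

Several questions remain open.

(1) For $D\ge2$ we do not know whether one frequency can serve all patterns. To precision $\delta$, a normal exponent depends on about $(\log\delta^{-1})^D$ entries of the pattern. The number of their values is a power of $\delta^{-1}$ only for $D=1$, and (3.4) needs such a bound.

(2) For fixed $N$, [TQL] requires no non-degeneracy at the chosen resonance. Here the interaction is arbitrary within the class (1.1), but the resonance must have a tunable branch. It would be interesting to know what survives, uniformly in $N$, at the other resonances.

(3) Our density of resonances is positive but small. Can it be of order one, so that neighbouring resonances interact at leading order?

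(4) Theorem 3 applies to analytic perturbations, whereas Section 6 uses that $f$ is a trigonometric polynomial. Extending Theorem 1 to analytic interactions would require a notion of branch defined on Cantor sets of frequencies.

## Appendix A1. Existence of tunable branches

*Proof of Theorem 2.* Let $\Sigma=\{k:f_k\ne0\}$. Fix a linear form on $\mathbb R^D$ that is injective on $\mathbb Z^D$, and use it to order the sites. The *width* of $k$ is the oscillation of this form on $\operatorname{supp}k$. Let $w_0>0$ be the largest width in $\Sigma$, and fix a half-line through an element of that width.

Let $a$ be the longest element of $\Sigma$ on this half-line, and let $x_0$ be its highest site. Let $a'$ be the shortest element on the half-line, translated so that its lowest site is $x_0$. The two supports meet only at $x_0$, so $a\cdot a'\ne0$. The vectors $a$, $a'$ and the unit vector $e_{x_0}$ are linearly independent.

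Write $a+a'=g\nu$ with $\nu$ primitive, and translate so that $0\in\operatorname{supp}\nu$. Since $\nu$ has width $2w_0$, no multiple of it lies in $\Sigma$, and $Z_1=0$. Then $\chi_1=\sum_kf_ke^{ik\cdot\varphi}/(ik\cdot I)$, and $Z_2$ is the resonant part of $\frac12\{f,\chi_1\}$:

$$Z_2=-\frac12\sum_{k+k'\in\mathbb Z\nu}f_kf_{k'}\,\frac{k\cdot k'}{(k'\cdot I)^2}\,e^{i(k+k')\cdot\varphi}. \tag{A1.1}$$

Consider a non-zero term with $k+k'=t(a+a')$, $t\ne0$. The supports of $k$ and $k'$ overlap, each has width at most $w_0$, and the sum has width $2w_0$. So they overlap only at $x_0$. After exchanging them if necessary,

$$k=ta+c'e_{x_0},\qquad k'=ta'-c'e_{x_0}$$

for some $c'$. On the hyperplane $\omega\cdot\nu=0$ we have $k'\cdot\omega=-k\cdot\omega$, and this form is proportional to $a\cdot\omega$ only if $c'=0$. In that case $ta$ and $ta'$ belong to $\Sigma$. By the choice of $a$ and $a'$, this forces $|t|\le1$ and $|t|\ge1$.

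The part of $Z_2(\omega,\beta)$ that depends on $\beta$ is therefore

$$-\frac{2\,a\cdot a'}{(a\cdot\omega)^2}\operatorname{Re}\big(f_af_{a'}e^{ig\beta}\big),$$

plus terms that are regular at a generic point of $\{a\cdot\omega=\nu\cdot\omega=0\}$. Close to such a point, $Z_2(\omega,\cdot)$ has a non-degenerate maximum and a non-degenerate minimum. Take there a small ball $U$ on which no denominator of $h_4$ vanishes.

The implicit function theorem, applied to $\partial_bh_4=0$ and $\varepsilon^{-2}\partial_\beta h_4=0$, gives two branches with $q=1$ and

$$\Theta=\varepsilon^2|\nu|^2\partial_\beta^2Z_2+O(\varepsilon^3).$$

The coefficient $\Theta_2$ has opposite signs on the two branches. It is non-zero and homogeneous of degree $-2$ in $\omega$, hence not constant. With $J=2$ and $m=4$ we have $2J<q(m+1)$, so both branches are tunable. ∎

*The degenerate resonances of [GGG].* Suppose that $\partial_\beta Z_1=c_0(\beta-\beta_0)^{k_0}+\dots$, with $k_0\ge2$ and $c_0\ne0$. Suppose also that $a_0(\omega)=\partial_\beta Z_2(\omega,\beta_0)\ne0$ on $U$, and that $a_0c_0<0$ if $k_0$ is even. Take $q=k_0$ and $m=3$, and write $\beta=\beta_0+\eta\beta_1$. The equation $\varepsilon^{-2}\partial_\beta h_3=0$ becomes $c_0\beta_1^{k_0}+a_0=O(\eta)$. Each real root at $\eta=0$ is simple and gives a branch with

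$$\Theta=|\nu|^2k_0c_0\,\beta_1^{k_0-1}\,\eta^{2k_0-1}+O(\eta^{2k_0}).$$

Since $a_0$ is homogeneous of degree $-2$, the leading coefficient is not constant. Here $J=2k_0-1$ and $2J<4k_0=q(m+1)$, so the branch is tunable.

## Appendix A2. The infinite lattice

We prove part (iv) of Theorem 1. Let finite sets $S_n$ increase to $R\mathbb Z^D$, and let $F=\mathbb Z^D\setminus R\mathbb Z^D$. For each $n$ choose a frequency $\xi^n$ as in part (i), for the restriction of the given pattern. If $D=1$, choose it as in part (ii), independently of the pattern. Along a subsequence, $\xi^n$ converges coordinatewise to some $\xi$. The bounds $|k\cdot\xi^n|\ge c_k$ pass to the limit, so the components of $\xi$ are rationally independent.

Regard the components $\mathsf U_x^n$ of the finite tori as functions on $\mathbb T^F$, with the product topology. By (1.3), for each $x$ they are bounded and equicontinuous. Along a further subsequence each of them converges uniformly. The limits satisfy (1.3), the derivative bounds being read as Lipschitz bounds.

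Each equation of motion involves finitely many sites, so its integrated form passes to the limit. The limit torus is therefore invariant, with flow $\psi\mapsto\psi+\xi t$. Finally, (1.3) makes $\mathsf a$ a contraction in the supremum distance. Hence $\psi\mapsto\psi+\mathsf a(\psi)$ is injective, and the parametrization embeds the compact space $\mathbb T^F$. ∎
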